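\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf G}
\newcommand{\bfL}{\mathbf L}
\newcommand{\sfk}{\mathsf k}
\newcommand{\OO}{\mathbb O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\KWF}{{}^{K}\mathrm{WF}}
\newcommand{\gWF}{{}^{\bar{\mathsf k}}\mathrm{WF}}
\newcommand{\half}{\tfrac12}

\title{A Short Proof of the Wavefront Set Formula\\
for Unipotent Supercuspidal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a unipotent supercuspidal representation of an inner twist of a split
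semisimple $p$-adic group. Ciubotaru, Mason-Brown and Okada showed that the geometric
and canonical unramified wavefront sets of $X$ are dual to the nilpotent part of its
Langlands parameter. We give a short proof of this theorem, in which one induction
handles all inner forms in types $B$, $C$ and $D$, and no Achar dual has to be computed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sfk$ be a $p$-adic field of sufficiently large residue characteristic, let $\bfG$
be a split semisimple group over $\sfk$, and let $\bfG^\omega$ be an inner twist of
$\bfG$. Near the identity, the character of an irreducible smooth representation $X$ of
$\bfG^\omega(\sfk)$ is a linear combination of Fourier transforms of nilpotent orbital
integrals \cite{HC}:
\[
\Theta_X\circ\exp=\sum_{\OO}c_\OO(X)\,\hat\mu_\OO .
\]
Extend the orbits with $c_\OO(X)\neq0$ to an algebraic closure $\bar\sfk$. The maximal
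orbits so obtained form the \emph{geometric wavefront set} $\gWF(X)$. For $X$ of depth
zero, Okada \cite{Oka} defined a finer invariant, the \emph{canonical unramified
wavefront set} $\KWF(X)$. Its elements are pairs consisting of a nilpotent orbit and a
conjugacy class in Lusztig's canonical quotient.

If $X$ is unipotent, it has an unramified Langlands parameter \cite{Lus95,Mor,FOS}, whose
restriction to $SL(2)$ gives a nilpotent orbit $\OO^\vee_X$ for the dual group. Ciubotaru,
Mason-Brown and Okada \cite{CMO} proved that when $X$ is also supercuspidal, each
wavefront set has a single element, namely
\begin{equation}\label{eq:main}
\gWF(X)=d(\OO^\vee_X),\qquad \KWF(X)=d_A(\OO^\vee_X,1).
\end{equation}
The map $d$ is the duality of Spaltenstein, Lusztig and Barbasch--Vogan, and $d_A$ is
Achar's refinement of it. The proof in \cite{CMO} evaluates both sides for the simple
adjoint groups. In types $B$, $C$ and $D$ this takes a dozen computations of transposes
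and collapses, according to the inner form and to the parity and relative size of two
integers, together with Achar's algorithm on marked partitions. A separate theorem on
wavefront sets and isogenies then gives the general case.

In this article we prove \eqref{eq:main} in the same generality (Theorem
\ref{thm:main}) by a shorter argument. It rests on two observations.

The first is that the wavefront set of the cuspidal representation from which $X$ is
induced always meets a Levi subalgebra of the ambient Lie algebra that lies inside the
reductive quotient of the parahoric. The conjugacy class in $\KWF(X)$ is therefore
trivial before anything is computed. What is left is a statement about the ordinary
duality $d$, and this statement does not see the isogeny class.

The second is that in types $B$, $C$ and $D$ both sides depend on a pair of numbers
$(x,y)$, and that the shift $(x,y)\mapsto(x-1,y-1)$ deletes a column on the wavefront
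side and a row on the Langlands side. The shift interchanges types $C$ and $D$, so it
becomes available when the groups are treated together. It reduces the comparison to
counting the parts of one partition (Lemma \ref{lem:shift}).

Like \cite{CMO}, we take as input Lusztig's classification, through which the
correspondence for these representations is defined. For the exceptional groups we read
seven lines from known tables. No lemma or proposition of \cite{CMO} is used.

Several ingredients have earlier sources. The reduction to one vertex of the building
appears in \cite{CMO} and \cite{AGS}, and rests on \cite{BM,Oka}. Levi subgroups are used
in \cite{CMO}, by way of \cite{Oka}, for the non-split forms of $E_6$ and $E_7$, and the
triviality of the class in the classical types can be read off from the computations
there. Describing the classical parameters by a sum and a difference follows Opdam
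\cite{Opd} and Feng--Opdam \cite{FO}. Deleting a column goes back to Kraft and Procesi
\cite{KP}. Our induction is modelled on the theta correspondence, which links the cuspidal
unipotent representations of finite symplectic and orthogonal groups \cite{AM}, and in
whose study columns are paired with rows on the dual side \cite{BMSZ}; we need no result
from that theory. For $SO(2n+1)$ the geometric formula is also a case of Waldspurger's
results \cite{Wal}. Analogues of \eqref{eq:main} for real infinitesimal character are
proved in \cite{CMO1,CMO2}.

\section{Preliminaries}

Let $\FF_q$ be the residue field of $\sfk$ and let $K\subset\bar\sfk$ be the maximal
unramified extension. Let $G$ be the complex group with the root datum of $\bfG$, let
$T\subset G$ be a maximal torus, and let $G^\vee$ be the dual group. We identify nilpotent
orbits over $\bar\sfk$ and over $\overline{\FF}_q$ with complex nilpotent orbits.

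\subsection{The building}

For a face $c$ of the Bruhat--Tits building of $\bfG^\omega(\sfk)$, write
$U_c\subset P_c\subset P_c^\dagger$ for the pro-unipotent radical, the parahoric subgroup
and the stabilizer. Then $P_c/U_c=\bfL_c(\FF_q)$ for a connected reductive group $\bfL_c$.
Suppose $c$ lies in the closure of the fundamental alcove, and let $J$ be the set of
simple affine roots over $K$ that vanish on $c$. The gradients of these roots form a base
for a connected reductive subgroup $L_J\subset G$ containing $T$. It has the same root
datum as $\bfL_c$, and we identify their nilpotent orbits.

\subsection{Nilpotent orbits}\label{s:nil}

Let $\cN_{o,\bar c}$ be the set of pairs $(\OO,\bar C)$, where $\OO$ is a nilpotent orbit
in $\mathfrak g$ and $\bar C$ is a conjugacy class in the canonical quotient $\bar A(\OO)$.
For $e\in\OO$, the group $\bar A(\OO)$ is a quotient of the component group of the
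centralizer of $e$ in the adjoint group. Define $\cN^\vee_{o,\bar c}$ in the same way for
$G^\vee$.

The duality $d$ exchanges the nilpotent orbits of $G$ and $G^\vee$. Its image consists of
the special orbits, and $d^2(\OO)=\OO$ for $\OO$ special \cite{Spa,BV}. Sommers \cite{Som}
defined a map $d_S$ from pairs to dual orbits, with $d_S(\OO,1)=d(\OO)$. Achar's maps
$d_A:\cN_{o,\bar c}\leftrightarrow\cN^\vee_{o,\bar c}$ have the following properties
\cite[\S\S1--2]{Ach}.
\begin{itemize}
\item[(D1)] The first component of $d_A(\OO,\bar C)$ is $d_S(\OO,\bar C)$.
\item[(D2)] $d_A^2(\OO,1)=(\OO,1)$ for every orbit $\OO$.
\item[(D3)] A pair $(\OO,\bar C)$ is determined by the two orbits $\OO$ and
$d_S(\OO,\bar C)$.
\end{itemize}
It follows that
\begin{equation}\label{eq:special}
d_A(d(\OO),1)=(\OO,1)\qquad\text{if $\OO$ is special.}
\end{equation}
Indeed, by (D1) and (D2) both sides have first component $\OO$ and Sommers dual $d(\OO)$,
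so (D3) applies.

For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$, write $\ell(\mu)$ for the number of nonzero
parts and $\mu^t$ for the transpose. Unions of partitions are taken with multiplicity. A
partition is \emph{orthogonal} (resp.\ \emph{symplectic}) if each even (resp.\ odd) part
has even multiplicity. Suppose $G$ is $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$, and $\OO$ has
Jordan type $\mu$. We use two standard facts (\cite[\S6.3]{CM}, \cite[Appendix A]{BV}).
\begin{itemize}
\item[(P1)] $\OO$ is special if and only if $\mu^t$ is orthogonal (type $B$) or symplectic
(types $C$, $D$).
\item[(P2)] Form $\eta$ from $\mu^t$ by lowering the last nonzero part by $1$ in type $B$,
raising the first part by $1$ in type $C$, and doing nothing in type $D$. Among the Jordan
types of nilpotent elements of $\mathfrak g^\vee$, that of $d(\OO)$ is the largest one
dominated by $\eta$.
\end{itemize}

\subsection{Wavefront sets}

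An irreducible representation $\tau$ of $\bfL_c(\FF_q)$ has a Kawanaka wavefront set
$\WF(\tau)$, which is a single nilpotent orbit of $\bfL_c$ \cite{Lus92}. Okada \cite{Oka}
lifts any nilpotent orbit $\OO_c$ of $\bfL_c$ to a nilpotent orbit over $K$, and attaches
to the lift an element $\overline{\mathscr L}(c,\OO_c)\in\cN_{o,\bar c}$. This element
depends only on the $\bfG^\omega(\sfk)$-conjugacy class of $(c,\OO_c)$, and it is monotone
in $\OO_c$ for Achar's order on $\cN_{o,\bar c}$. For $X$ of depth zero, the definition of
the canonical unramified wavefront set reads
\[
\KWF(X)=\max\bigl\{\overline{\mathscr L}(c,\WF(\tau))\ \big|\
c\text{ a face},\ \tau\text{ an irreducible constituent of }X^{U_c}\bigr\}.
\]
We need two general facts.
\begin{itemize}
\item[(W1)] (\cite[\S2]{Oka}, \cite[\S2]{CMO1}.) If $c$ corresponds to $J$ and
$e\in\mathfrak l_J$ represents $\OO_c$, then
$\overline{\mathscr L}(c,\OO_c)=(G\cdot e,\bar t\,)$, where $\bar t$ is the class of a
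certain element $t$ of the centre of $L_J$.
\item[(W2)] (\cite[Theorem 2.37]{Oka}.) If $\KWF(X)=\{(\OO,\bar C)\}$, then
$\gWF(X)=\{\OO\}$.
\end{itemize}

\subsection{Unipotent supercuspidal representations}\label{s:sc}

Let $X$ be an irreducible supercuspidal representation of $\bfG^\omega(\sfk)$ with
unipotent cuspidal support. By \cite[\S6]{MP} and \cite{Mor}, $X$ is compactly induced from
an irreducible representation $\sigma^\dagger$ of $P_c^\dagger/U_c$, where $c$ is a vertex.
The restriction of $\sigma^\dagger$ to $\bfL_c(\FF_q)$ is a sum of
$P_c^\dagger$-conjugates of a cuspidal unipotent representation $\sigma$. We may take $c$
in the closure of the fundamental alcove, and we say that $X$ has \emph{type} $(c,\sigma)$.

\begin{lemma}\label{lem:vertex}
If $X$ has type $(c,\sigma)$, then $\KWF(X)=\{\overline{\mathscr L}(c,\WF(\sigma))\}$.
\end{lemma}

\begin{proof}
This is the Mackey argument of \cite[\S6]{MP}. Let $c'$ be a face, and view
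$\phi\in X^{U_{c'}}$ as a function on $\bfG^\omega(\sfk)$ with values in $\sigma^\dagger$.
The vector $\phi(g)$ is fixed by $P_c\cap U_{gc'}$. Suppose $gc'\ne c$, and take an
apartment containing both faces. As $c$ is a vertex, some affine root vanishes at $c$ and
is positive on $gc'$. The root groups of all such affine roots lie in $P_c\cap U_{gc'}$,
and their images in $\bfL_c(\FF_q)$ generate the unipotent radical of a proper parabolic
subgroup. Cuspidality gives $\phi(g)=0$.

Hence $X^{U_{c'}}=0$ unless $c'$ is conjugate to $c$, and $X^{U_c}=\sigma^\dagger$. Every
pair occurring in the definition of $\KWF(X)$ is thus conjugate to $(c,\sigma)$.
\end{proof}

\subsection{The Langlands correspondence}\label{s:llc}

For simple adjoint groups, the parameter of $X$ was defined by Morris \cite[\S\S5--6]{Mor}
and Lusztig \cite[\S7]{Lus95}. We recall the orbits $\OO^\vee_X$ in Section
\ref{sec:param}. The extension to all semisimple groups is \cite[Theorems 1 and 2]{FOS}. It
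is compatible with almost direct products, and for a simple group the image of the
parameter in the adjoint group of $G^\vee$ is determined by the formal degree, as a
function of $q$ up to a constant. That function depends only on $(c,\sigma)$, and not on
the isogeny class. So $\OO^\vee_X$ is the product of the orbits that Morris and Lusztig
attach to the components of $(c,\sigma)$ in the simple factors of the adjoint group.

\section{Main result}

\begin{prop}\label{prop:main}
Let $X$ have type $(c,\sigma)$, let $c$ correspond to $J$, and let $e\in\mathfrak l_J$
represent $\WF(\sigma)$. Then:
\begin{enumerate}
\item[\textup{(a)}] there is a Levi subgroup $M$ of $G$ with $M\subset L_J$ and
$e\in\mathfrak m$;
\item[\textup{(b)}] the orbit $\OO=G\cdot e$ is special, and $d(\OO)=\OO^\vee_X$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
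Let $\bfG^\omega$ be an inner twist of a split semisimple group over $\sfk$, and let $X$ be
an irreducible supercuspidal representation of $\bfG^\omega(\sfk)$ with unipotent cuspidal
support. Then $\KWF(X)$ and $\gWF(X)$ each have one element, and
\[
\KWF(X)=d_A(\OO^\vee_X,1)=(d(\OO^\vee_X),1),\qquad \gWF(X)=d(\OO^\vee_X).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vertex} and (W1), $\KWF(X)=\{(\OO,\bar t\,)\}$ with $t$ central in $L_J$.
By Proposition \ref{prop:main}(a), $t$ centralizes $M$ and so lies in the centre of $M$. A
Levi subgroup of an adjoint group has connected centre. The image of $t$ in the adjoint
group therefore lies in a torus that centralizes $e$, and $\bar t=1$.

By Proposition \ref{prop:main}(b) and \eqref{eq:special}, we have
$(\OO,1)=d_A(\OO^\vee_X,1)$ and $\OO=d(\OO^\vee_X)$. The assertion about $\gWF(X)$ now
follows from (W2).
\end{proof}

\section{Cuspidal unipotent representations over the residue field}\label{sec:finite}

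For $z\in\half\ZZ$, let
\[
S(z)=(|z|-1,\ |z|-3,\ |z|-5,\ \dots),
\]
where only the positive terms are kept. Thus $S(z)$ is empty for $|z|\le1$. For an integer
$z\ge0$, it is a partition with $\lfloor z/2\rfloor$ parts.

The classical groups that carry a cuspidal unipotent representation are listed below,
with $b\in\ZZ_{\ge0}$ (\cite{Lus84}, \cite[\S13.7]{Car}). In each case the representation
is unique, and its wavefront set is given by \cite[Theorem 11.2]{Lus92}. We label each
group by a number $z$, which in the first three rows is the defect of the cuspidal symbol.
\[
\begin{array}{c|c|c|c}
\text{name}&\text{group over }\overline{\FF}_q&z&\WF(\sigma)\\ \hline
\mathsf B[z]&SO(2b(b+1)+1)&2b+1&S(z+1)\cup S(z-1)\\
\mathsf C[z]&Sp(2b(b+1))&2b+1&S(z)\cup S(z)\\
\mathsf D[z]&SO(2b^2)&2b&S(z)\cup S(z)\\
\mathsf A[z]&GL(b(b+1)/2)&b+\half&S(z+\half)\cup S(z-\half)
\end{array}
\]
The rational form is unitary in the last row, and in the third row it is split exactly
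when $b$ is even. The wavefront sets for the exceptional groups, from the same sources,
are included in the table in Section \ref{s:excparam}.

\section{Langlands parameters of the unipotent supercuspidals}\label{sec:param}

Here $\bfG$ is simple and $\omega$ is arbitrary. We state the classification of
\cite[\S7]{Lus95} and \cite[\S\S5--6]{Mor}. The unipotent classes are written out in
\cite{FO} for the classical groups and in \cite{Ree,Opd} for the exceptional groups. The
same data are collected in \cite[\S\S4--5]{CMO}.

\subsection{Classical groups}\label{s:classparam}

Let $G$ be $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$, up to isogeny. For every type $(c,\sigma)$
there are $x\in\ZZ_{\ge0}$ and $y\in\half\ZZ_{\ge0}$ such that $L_J$ is one of the
following groups (compare \cite[\S3.1]{FO}).
\[
\begin{array}{c|c|c}
G&y\in\ZZ&y\notin\ZZ\\ \hline
SO(2n+1)&\mathsf D[x]\times\mathsf B[y]&\text{none}\\
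Sp(2n)&\mathsf C[x]\times\mathsf C[y]&\mathsf C[x]\times\mathsf A[y]\times\mathsf C[x]\\
SO(2n)&\mathsf D[x]\times\mathsf D[y]&\mathsf D[x]\times\mathsf A[y]\times\mathsf D[x]
\end{array}
\]
The factors act on mutually orthogonal summands of the standard representation, with
$\mathsf A[y]=GL(U)$ acting on $U\oplus U^*$. The orbit $\WF(\sigma)$ is given on each
factor by Section \ref{sec:finite}. The orbit $\OO^\vee_X$ has Jordan type
\begin{equation}\label{eq:lambda}
\lambda(x,y)=f\cdot\bigl(S(x+y)\cup S(x-y)\bigr),\qquad
f=\begin{cases}1,&y\in\ZZ,\\ 2,&y\notin\ZZ,\end{cases}
\end{equation}
where $f$ multiplies every term.

\begin{rmk}
Formula \eqref{eq:lambda} only changes the notation of the tables. They give the Jordan
type as a union of two progressions with largest terms $f(|x\pm y|-1)$. These are of the
form $(1,3,5,\dots)$ or $(2,4,6,\dots)$ when $f=1$, and of the form $(1,5,9,\dots)$ or
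$(3,7,11,\dots)$ when $f=2$. The subcases in \cite[\S5.1]{CMO} record the sign of $x-y$ and
which progressions occur.
\end{rmk}

\subsection{Exceptional groups and type $A$}\label{s:excparam}

The remaining possibilities are as follows. All cuspidal unipotent representations of the
group in the third column have the same wavefront set, given by its Bala--Carter label,
and lead to the same orbit $\OO^\vee_X$.
\[
\begin{array}{c|c|c|c|c}
G&\text{order of }\omega&\bfL_c&\WF(\sigma)&\OO^\vee_X\\ \hline
A_{n-1}&n&\text{torus}&0&\text{regular}\\
G_2&1&G_2&G_2(a_1)&G_2(a_1)\\
F_4&1&F_4&F_4(a_3)&F_4(a_3)\\
E_6&1&E_6&D_4(a_1)&D_4(a_1)\\
E_6&3&{}^3D_4&A_2&E_6(a_3)\\
E_7&1&E_7&A_4+A_1&A_4+A_1\\
E_7&2&{}^2E_6&D_4(a_1)&E_7(a_5)\\
E_8&1&E_8&E_8(a_7)&E_8(a_7)
\end{array}
\]

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Unipotent representations of $\bfL_c(\FF_q)$ and their wavefront sets do not depend on the
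isogeny class, and by Section \ref{s:llc} neither does $\OO^\vee_X$. Both assertions of the
proposition can be checked one simple factor at a time. We may therefore assume that $G$
is simple, and choose it freely in its isogeny class.

\subsection{Classical groups}

Let $G$ be $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$.

\paragraph{Proof of (a).} Consider a factor $\mathsf C[z]$ or $\mathsf D[z]$ of $L_J$, and
write the space on which it acts as $U\oplus U^*$ with both summands isotropic. An element
of $\mathfrak{gl}(U)$ of Jordan type $S(z)$ has Jordan type $S(z)\cup S(z)$ on
$U\oplus U^*$. This partition determines the orbit, since for $\mathsf D[z]$ its parts are
odd. So we can choose the decomposition in such a way that the component of $e$ lies in
$\mathfrak{gl}(U)$. Replace each such factor by $GL(U)$. The resulting subgroup
$M\subset L_J$ is a product of general linear groups and at most one odd special
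orthogonal group, acting on orthogonal summands. It is a Levi subgroup of $G$, and
$e\in\mathfrak m$. \qed

\medskip

For (b), define $\lambda(x,y)$ by \eqref{eq:lambda} for all $x\in\ZZ$ and $y\in\half\ZZ$,
and put
\[
\nu(x,y)=\begin{cases}
S(x)\cup S(y),&y\in\ZZ,\\
S(x)\cup S(x)\cup S(y+\half)\cup S(y-\half),&y\notin\ZZ.
\end{cases}
\]
Put $\epsilon(x,y)=0$ if $x+y$ is an odd integer, and $\epsilon(x,y)=(-1)^{x+1}$ otherwise.
For the pairs of Section \ref{s:classparam}, $\epsilon$ equals $0$, $1$, $-1$ in types $B$,
$C$, $D$ respectively.

\begin{lemma}\label{lem:shift}
For all $(x,y)$, we have $\lambda_i=2\nu^t_i+(-1)^{i-1}\epsilon$ for $i\le\ell(\lambda)$,
and $\nu^t_i=0$ for $i>\ell(\lambda)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(\lambda)$. Changing the sign of $x$ or of $y$ affects none of
$\lambda$, $\nu$, $\epsilon$, so assume $x,y\ge0$. If $x+y\le1$, then $\lambda$ and $\nu$
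are empty. Otherwise $\lambda_1=f(x+y-1)$, while $\nu^t_1=\ell(\nu)$ equals
$\lfloor x/2\rfloor+\lfloor y/2\rfloor$ if $f=1$, and $2\lfloor x/2\rfloor+y-\half$ if
$f=2$. Writing a bar for the remainder modulo $2$, we find that $\lambda_1-2\nu_1^t$ is
$\bar x+\bar y-1$ or $2\bar x-1$ respectively. This equals $\epsilon$, which settles $i=1$.

Now replace $(x,y)$ by $(x-1,y-1)$. Then $S(x+y)$ loses its largest term and $S(x-y)$ is
unchanged, so $\lambda$ loses its first row. For an integer $z\ge0$, deleting the first
column of $S(z)$ gives $S(z-1)$, so $\nu$ loses its first column. Finally, $\epsilon$
changes sign. The induction hypothesis gives the assertion for $i\ge2$.
\end{proof}

For example, $(x,y)=(3,\frac52)$ occurs for the non-split form in type $C_7$. Here
$\lambda=(9,5,1)$ and $\nu=(2,2,2,1)$, so that $2\nu^t=(8,6,0)$.

\paragraph{Proof of (b).} Let $\mu$ be the Jordan type of $e$. By Sections
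\ref{sec:finite} and \ref{s:classparam}, in types $C$ and $D$ we have
\[
\mu=\nu\cup\nu,\qquad\text{so}\qquad \mu^t_i=2\nu^t_i .
\]
In type $B$, we get $\mu$ from $\nu\cup\nu$ by replacing $S(y)\cup S(y)$ with
$S(y+1)\cup S(y-1)$. This turns each pair $(2j,2j)$ with $2j<y$ into $(2j+1,2j-1)$, and adds
a part $1$. Hence
\[
\mu^t_i=2\nu^t_i+(-1)^{i-1}\quad(i\le y),\qquad \mu^t_i=2\nu^t_i\quad(i>y).
\]

The orbit $\OO$ is special by (P1). Indeed, in types $C$ and $D$ all parts of $\mu^t$ are
even. In type $B$ all parts of $\mu$ are odd, so the multiplicity $\mu_j-\mu_{j+1}$ of $j$
in $\mu^t$ is even except for $j=\ell(\mu)$, which is odd.

Let $\eta$ be as in (P2). We claim that
\begin{equation}\label{eq:close}
\sum_{j\le i}(\eta_j-\lambda_j)\in\{0,1\}\qquad\text{for all }i.
\end{equation}
By Lemma \ref{lem:shift}, these sums are $0,1,0,1,\dots$ in type $C$ and $1,0,1,0,\dots$ in
type $D$, up to $i=\ell(\lambda)$, and they are constant afterwards. In type $B$ the lemma
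says that $\lambda_i=2\nu^t_i$ for all $i$. So the partial sums of $\mu^t-\lambda$ are
$1,0,\dots,0,1$ for $i\le y$, and are $1$ from then on. Passing from $\mu^t$ to $\eta$
lowers by $1$ those with $i\ge\mu_1$, and $\mu_1\ge y$. This proves \eqref{eq:close}.

Let $\lambda'$ be the Jordan type of $d(\OO)$. By (P2) and \eqref{eq:close}, we have
$\lambda\le\lambda'\le\eta$ in the dominance order, so every partial sum of
$\lambda'-\lambda$ is $0$ or $1$. Suppose that $1$ occurs, and let $i$ be the last index at
which it does. Then
\[
\lambda'_i\ \ge\ \lambda_i\ \ge\ \lambda_{i+1}\ =\ \lambda'_{i+1}+1 .
\]
Thus $(\lambda'_1,\dots,\lambda'_i)$ contains every copy of each of its parts. Now
$\lambda'$ is symplectic if $\epsilon=0$ and orthogonal if $\epsilon=\pm1$, so its parts
that are not congruent to $\epsilon$ modulo $2$ come in pairs. It follows that
$\lambda'_1+\dots+\lambda'_i\equiv i\epsilon\pmod 2$. By Lemma \ref{lem:shift} we also have
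$\lambda_1+\dots+\lambda_i\equiv i\epsilon\pmod 2$. But these two sums differ by $1$, a
contradiction.

Hence $\lambda'=\lambda$. In type $D$ the parts of $\lambda$ are odd, so in every type
$\lambda$ determines the orbit, and $d(\OO)=\OO^\vee_X$. \qed

\subsection{Exceptional groups and type $A$}

In each row of the table in Section \ref{s:excparam}, the set $J$ omits a special node of
the affine diagram. So $L_J$ is itself a Levi subgroup of $G$, and (a) holds with $M=L_J$.
For the same reason, $\OO$ has the same Bala--Carter label as $\WF(\sigma)$. The last two
entries of each row are special orbits exchanged by $d$: this is clear in type $A$, and is
recorded in \cite{Spa} and \cite[\S13.4]{Car} for the other seven rows. This gives (b), and
completes the proof of Proposition \ref{prop:main}. \qed

\begin{thebibliography}{99}

\bibitem{Ach} P.~Achar, An order-reversing duality map for conjugacy classes in Lusztig's
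canonical quotient, \emph{Transform. Groups} 8 (2003), 107--145.

\bibitem{AM} J.~Adams and A.~Moy, Unipotent representations and reductive dual pairs over
finite fields, \emph{Trans. Amer. Math. Soc.} 340 (1993), 309--321.

\bibitem{AGS} A.~Aizenbud, D.~Gourevitch and E.~Sayag, Irreducibility of wave-front sets
for depth zero cuspidal representations, \emph{J. Lie Theory} 34 (2024), 503--510.

\bibitem{BMSZ} D.~Barbasch, J.-J.~Ma, B.~Sun and C.-B.~Zhu, On the notion of metaplectic
Barbasch--Vogan duality, arXiv:2010.16089.

\bibitem{BM} D.~Barbasch and A.~Moy, Local character expansions, \emph{Ann. Sci. \'Ecole
Norm. Sup.} 30 (1997), 553--567.

\bibitem{BV} D.~Barbasch and D.~Vogan, Unipotent representations of complex semisimple
groups, \emph{Ann. of Math.} 121 (1985), 41--110.

\bibitem{Car} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1993.

\bibitem{CMO} D.~Ciubotaru, L.~Mason-Brown and E.~Okada, The wavefront sets of unipotent
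supercuspidal representations, \emph{Algebra Number Theory} 18 (2024). Section numbers and
comparisons refer to the June 2022 version, arXiv:2206.08628.

\bibitem{CMO1} D.~Ciubotaru, L.~Mason-Brown and E.~Okada, Wavefront sets of unipotent
representations of reductive $p$-adic groups I, arXiv:2112.14354.

\bibitem{CMO2} D.~Ciubotaru, L.~Mason-Brown and E.~Okada, Wavefront sets of unipotent
representations of reductive $p$-adic groups II, arXiv:2303.10713.

\bibitem{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie
algebras}, Van Nostrand Reinhold, 1993.

\bibitem{FO} Y.~Feng and E.~Opdam, On a uniqueness property of supercuspidal unipotent
representations, \emph{Adv. Math.} 375 (2020), 107406.

\bibitem{FOS} Y.~Feng, E.~Opdam and M.~Solleveld, Supercuspidal unipotent representations:
L-packets and formal degrees, \emph{J. \'Ec. polytech. Math.} 7 (2020), 1133--1193.

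\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic
groups}, University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem{KP} H.~Kraft and C.~Procesi, On the geometry of conjugacy classes in classical
groups, \emph{Comment. Math. Helv.} 57 (1982), 539--602.

\bibitem{Lus84} G.~Lusztig, \emph{Characters of reductive groups over a finite field},
Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem{Lus92} G.~Lusztig, A unipotent support for irreducible representations,
\emph{Adv. Math.} 94 (1992), 139--179.

\bibitem{Lus95} G.~Lusztig, Classification of unipotent representations of simple $p$-adic
groups, \emph{Int. Math. Res. Not.} (1995), no.~11, 517--589.

\bibitem{Mor} L.~Morris, Tamely ramified supercuspidal representations, \emph{Ann. Sci.
\'Ecole Norm. Sup.} 29 (1996), 639--667.

\bibitem{MP} A.~Moy and G.~Prasad, Jacquet functors and unrefined minimal $K$-types,
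\emph{Comment. Math. Helv.} 71 (1996), 98--121.

\bibitem{Oka} E.~Okada, The wavefront set over a maximal unramified field extension,
arXiv:2107.10591.

\bibitem{Opd} E.~Opdam, Spectral transfer morphisms for unipotent affine Hecke algebras,
\emph{Selecta Math.} 22 (2016), 2143--2207.

\bibitem{Ree} M.~Reeder, Formal degrees and $L$-packets of unipotent discrete series
representations of exceptional $p$-adic groups, \emph{J. Reine Angew. Math.} 520 (2000),
37--93.

\bibitem{Som} E.~Sommers, Lusztig's canonical quotient and generalized duality,
\emph{J. Algebra} 243 (2001), 790--812.

\bibitem{Spa} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture
Notes in Math. 946, Springer, 1982.

\bibitem{Wal} J.-L.~Waldspurger, Repr\'esentations de r\'eduction unipotente pour
$SO(2n+1)$, III: exemples de fronts d'onde, \emph{Algebra Number Theory} 12 (2018),
1107--1171.

\end{thebibliography}

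\end{document}
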